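\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Fr}{\mathbf{F}_2}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Pow}{\mathrm{Powers}}
\newcommand{\Cone}{\mathrm{Cone}}

\title{Eggbeater dynamics from a single periodic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a closed symplectic surface of genus at least $2$. It is known that $\Ham(\Sigma)$ contains elements arbitrarily far from the $k$-th powers in Hofer's metric, and that its asymptotic cones contain a free group of rank two. The cases of genus $2$ and $3$ are due to Chor. We give a short proof of both theorems, for all these genera at once. Both follow from one estimate: a non-degenerate orbit whose action is far above all others in its free homotopy class keeps a map far from the $k$-th powers, under a divisibility condition on the class. For eggbeater maps, the implicit function theorem supplies such an orbit. The resulting bound is independent of $k$.
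\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
This paper concerns two theorems on the large-scale geometry of the group of Hamiltonian diffeomorphisms of a closed surface. Polterovich and Shelukhin~\cite{PS} found elements of this group arbitrarily far, in Hofer's metric, from all $k$-th powers. Alvarez-Gavela et al.~\cite{AG} embedded a free group of rank two into its asymptotic cones. Both papers assume that the genus is at least $4$. Chor~\cite{C} reached genus $2$ and $3$ by adding a study of conjugacy in surface groups to their arguments.

More recently, Wang~\cite{W} proved both statements for a class of manifolds containing two Lagrangian tori that cross once; in dimension two this includes the surfaces considered here. For the sphere, Polterovich and Shelukhin~\cite{PS26} obtained related results from Floer theory in a symmetric product.

The proofs in \cite{PS,AG,C,W} determine the periodic orbits of an eggbeater map in homotopy classes that grow with the strength of the map. They then use Conley--Zehnder indices and boundary depth for the free group, and persistence modules with a cyclic group action for the powers. We keep the eggbeater maps, but we fix the homotopy class and need only its orbit of highest action. No index is computed, no barcode appears, and Floer trajectories are counted modulo $2$. The only substantial input is the standard construction of filtered Floer homology, recalled in Section~\ref{sec:lemma}.

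\subsection{Preliminaries}
Throughout, $\Sigma$ is a closed connected oriented surface of genus $g\ge2$ with an area form $\sigma$. A Hamiltonian is a smooth function $F:\R/\Z\times\Sigma\to\R$. Its flow $\phi_F^t$ is defined by $\sigma(X_{F_t},\cdot)=-dF_t$, and the time-one maps form the group $\Ham(\Sigma)$. Hofer's bi-invariant metric is $d_H(\phi,\psi)=\|\phi^{-1}\psi\|_H$, where
\[
\|\phi\|_H=\inf_{\phi_F^1=\phi}\int_0^1(\max F_t-\min F_t)\,dt .
\]
We also write $|F|=\int_0^1\max|F_t|\,dt$. For an integer $k\geq 2$ put
\[
\Pow_k=\{\psi^k:\psi\in\Ham(\Sigma)\},\qquad
\mathrm{powers}_k(\Sigma,\sigma)=\sup_{\phi\in\Ham(\Sigma)} d_H(\phi,\Pow_k).
\]

Let $\U$ be a non-principal ultrafilter on $\N$. The sequences $(\phi_n)$ in $\Ham(\Sigma)$ with $\|\phi_n\|_H=O(n)$ form a group under termwise composition. The asymptotic cone $\Cone_\U(\Ham(\Sigma),d_H)$ is its quotient by the normal subgroup defined by $\lim_\U\|\phi_n\|_H/n=0$.

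Every map $f$ from a sphere or a torus to $\Sigma$ has degree zero. Indeed, $\dim H^1(\Sigma;\R)\ge4$, so $f^*\eta=0$ for some $\eta\neq0$, and $[\sigma]=\eta\cup\eta'$ for some $\eta'$. Hence, for a free homotopy class $\alpha$, the action
\[
\A_F(z)=\int_0^1F_t(z(t))\,dt-\int_{\bar z}\sigma
\]
is well defined on loops $z\in\alpha$. Here $\bar z$ is any cylinder from a fixed reference loop to $z$. The critical points of $\A_F$ are the $1$-periodic orbits of $F$ in $\alpha$, which we simply call \emph{orbits}. An orbit $z$ is \emph{non-degenerate} if $1$ is not an eigenvalue of $d\phi_F^1$ at $z(0)$.

\subsection{Results}
Let $\Fr=\langle V,H\rangle$ be the free group of rank two. The following statements contain the two main theorems of~\cite{C}, which are the cases $g=2,3$.

\begin{theorem}\label{thm:powers}
For every $k\ge2$, $\mathrm{powers}_k(\Sigma,\sigma)=\infty$.
\end{theorem}

\begin{theorem}\label{thm:cone}
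For every non-principal ultrafilter $\U$ on $\N$, the group $\Fr$ embeds into $\Cone_\U(\Ham(\Sigma),d_H)$.
\end{theorem}

We deduce both from a single estimate. Following~\cite{AG}, call a word \emph{balanced}, with $2r$ syllables, if it has the form
\begin{equation}\label{eq:word}
w=V^{N_{2r}}H^{N_{2r-1}}\cdots V^{N_2}H^{N_1},\qquad r\ge1,\quad N_j\in\Z\setminus\{0\}.
\end{equation}

\begin{theorem}\label{thm:main}
There are homomorphisms $\Phi_\lambda:\Fr\to\Ham(\Sigma)$, $\lambda>0$, such that $\Phi_\lambda(V)$ and $\Phi_\lambda(H)$ have Hofer norm at most $2\lambda$, and the following holds. For each balanced word $w$ with $2r$ syllables there is $\lambda_0(w)$ such that
\[
d_H(\Phi_\lambda(w),\Pow_k)\ge\lambda/8
\]
for all $\lambda\ge\lambda_0(w)$ and all $k\geq 2$ not dividing $r$.
\end{theorem}

In particular, $\Phi_\lambda(VH)$ is far from all proper powers simultaneously. The condition on $k$ cannot be dropped, as the word $(VH)^k$ shows.

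\subsection{Outline of the proofs}
\begin{definition}\label{def:gap}
Let $\Delta>0$. A Hamiltonian $F$ has a \emph{gap $\Delta$ in the class $\alpha$} if it has a non-degenerate orbit $z\in\alpha$ such that $\A_F(z')<\A_F(z)-\Delta$ for every other orbit $z'\in\alpha$.
\end{definition}

Suppose that $F$ has a gap and $\phi_F^1=\psi^k$. The root $\psi$ permutes the fixed points of $\phi_F^1$, preserving classes and actions, so it fixes $z(0)$. Then $\alpha$ is a $k$-fold iterate. The key lemma makes this obstruction stable in Hofer's metric.

\begin{lemma}\label{lem:key}
Let $F$ have a gap $\Delta$ in $\alpha$, and let $\xi\in H^1(\Sigma;\Z)$. If $k\ge 2$ does not divide $\xi(\alpha)$, then $d_H(\phi_F^1,\Pow_k)\ge\Delta/4$.
\end{lemma}

To prove it, we use $\xi$ to define Floer homology over $\Z_2[T,T^{-1}]$. Rotating loops by a full turn then acts as $T^{\xi(\alpha)}$. A gap produces a free module of rank one. If a $k$-th power is nearby, rotation by $1/k$ of a turn also acts on this module, so $T^{\xi(\alpha)}$ has a $k$-th root. This is carried out in Section~\ref{sec:lemma}.

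In Section~\ref{sec:theorems} we take for $\Phi_\lambda(H)$ and $\Phi_\lambda(V)$ shears along two curves $a,b$ that cross once. An orbit of $\Phi_\lambda(w)$ in the class of $(ab)^r$ must make exactly one turn per syllable. As $\lambda\to\infty$, the equations for such orbits become the critical point equations of an explicit function on a cube. Its unique maximum gives the gap.

\subsection{Credits}
The use of eggbeater maps, non-contractible orbits and loop rotation for this problem comes from~\cite{PS}, where the rotation trick is credited to Seidel. Obstructing roots by their action on periodic points goes back to Milnor; see the account in~\cite{PS}. The homomorphisms from $\Fr$, and the idea of reading winding numbers from a conjugacy class, come from~\cite{AG}. Shears along curves that cross once appear in Khanevsky~\cite{K} and Wang~\cite{W}. Floer complexes on covering spaces are standard; see~\cite{L,OP}. Our limit $\lambda\to\infty$ is an anti-integrable limit in the sense of Aubry and Abramovici~\cite{AA}. To our knowledge, the new points are Lemma~\ref{lem:key} and the reduction of both theorems to one orbit in a fixed class.

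\section{Proof of the lemma}\label{sec:lemma}
Fix $\alpha$ and $\xi$, and put $m=\xi(\alpha)$. All orbits in this section belong to $\alpha$.

\begin{claim}\label{cl:stable}
If $F$ has a gap $\Delta$, then so does every Hamiltonian with the same time-one map, and every Hamiltonian sufficiently $C^2$-close to $F$.
\end{claim}

\begin{proof}
Let $\phi_{F'}^1=\phi_F^1$, and consider the loop $\ell_t=\phi_{F'}^t(\phi_F^t)^{-1}$ in $\Ham(\Sigma)$. Its trajectories are central in $\pi_1(\Sigma)$, hence contractible. So $z(t)\mapsto z'(t)=\ell_t(z(t))$ is a bijection of the connected space of loops in $\alpha$, and $z'(0)=z(0)$. We have $\dot z'-X_{F'}=d\ell_t(\dot z-X_F)$, and $\ell_t$ preserves $\sigma$. Therefore this bijection pulls $d\A_{F'}$ back to $d\A_F$. It thus matches the orbits, preserves their non-degeneracy, and changes all actions by the same constant.

For the second assertion, the top orbit persists, and is locally unique, by the implicit function theorem. The other orbits of $F$ form a compact set, so the inequality in Definition~\ref{def:gap} holds with a uniform margin. As $F'\to F$, the remaining orbits of $F'$ accumulate only on this set, and their actions converge accordingly.
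\end{proof}

We recall the standard Floer theory that we need; see \cite{Sa,U} and \cite[Section~2]{PS}. It applies because $\sigma$ and $c_1$ vanish on spheres and tori. For a $C^\infty$-dense set of Hamiltonians $F$, all orbits are non-degenerate, hence finite in number. Choose such an $F$ and a generic loop $J_t$ of compatible almost complex structures; we call $(F,J)$ a \emph{regular pair}. Then the following hold.
\begin{itemize}
\item The orbits generate a complex over $\Z_2$. Its differential counts rigid cylinders solving $\partial_su+J_t(\partial_tu-X_{F_t})=0$, and it strictly decreases action.
\item Given two regular pairs and $\varepsilon>0$, counting rigid cylinders for a generic, nearly linear interpolation gives a chain map that raises action by at most $|F-F'|+\varepsilon$. Two such maps are chain homotopic by a homotopy with the same bound. A composition of such maps is chain homotopic to a direct one by a homotopy obeying the sum of the bounds. The constant interpolation gives the identity.
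\end{itemize}

We run this construction on a covering of the loop space. Represent $\xi$ by a map $\theta:\Sigma\to\R/\Z$. A \emph{marking} of a loop $z\in\alpha$ is a continuous lift $\tilde z:\R\to\R$ of $t\mapsto\theta(z(t))$. It satisfies
\begin{equation}\label{eq:turn}
\tilde z(t+1)=\tilde z(t)+m .
\end{equation}
Let $T$ be the operation of adding $1$ to a marking. The $\Z_2$-vector space spanned by the marked orbits is a free module over $\Lambda=\Z_2[T,T^{-1}]$, with one generator for each orbit. The action of a marked orbit is that of the underlying orbit.

By lifting $\theta\circ u$, a cylinder $u$ carries each marking of its input to a marking of its output. Counting the same cylinders as before, with markings carried along, gives $\Lambda$-linear maps. All the identities above remain valid. Indeed, each is proved by pairing the ends of a compact one-dimensional moduli space. Two paired, possibly broken, cylinders are homotopic relative to their limiting orbits, so they carry markings in the same way.

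Let $HF^\rho(F)$ be the homology of the marked complex modulo the generators of action at most $\rho$. We omit $J$ from the notation. A slight increase of $\rho$ does not change this quotient, which lets us discard the $\varepsilon$ above. We obtain two properties.

\begin{enumerate}
\item[(F1)] \emph{Continuation.} For $\rho'\ge\rho+|F-F'|$ there is a canonical $\Lambda$-linear map $\kappa:HF^\rho(F)\to HF^{\rho'}(F')$. A composition of such maps is again such a map. If the two regular pairs coincide, $\kappa$ is induced by the quotient projection.

\item[(F2)] \emph{Rotation.} For $\tau\in\R$, let $F^\tau$ denote the regular pair $(F_{t+\tau},J_{t+\tau})$. There are $\Lambda$-linear isomorphisms $R_\tau:HF^\rho(F)\to HF^\rho(F^\tau)$ such that
\[
R_\tau\kappa=\kappa R_\tau,\qquad R_\tau R_{\tau'}=R_{\tau+\tau'},\qquad R_1=T^m .
\]
\end{enumerate}
Property (F1) restates the recalled facts. For (F2), substitute $t+\tau$ for $t$ in all orbits, markings, interpolations and cylinders. This preserves actions and gives bijections between the sets of cylinders being counted, which proves the first two identities. For $\tau=1$, the pair $(F,J)$ and its orbits are unchanged, while each marking increases by $m$, by~\eqref{eq:turn}.

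\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $\phi=\phi_F^1$, and suppose that $d_H(\phi,\psi^k)<\Delta/4$ for some $\psi\in\Ham(\Sigma)$. If $E$ generates $\psi$, then $G_t=kE_{kt}$ generates $\psi^k$ and has period $1/k$ in time. Choose $K$ generating $\psi^{-k}\phi$, of Hofer length less than $\Delta/4$, with each $K_t$ of mean zero and $K_t=0$ for $t$ near $0$ and $1$. Then $|K|<\Delta/4$, and $G_t+K_t\circ(\phi_G^t)^{-1}$ generates $\phi$.

By Claim~\ref{cl:stable}, we may replace $F$ by this Hamiltonian and then perturb it slightly. So we may assume that $F$ belongs to a regular pair, has a gap $\Delta$, and satisfies
\[
\delta:=2|F-G|<\Delta/2 .
\]
For $\tau\in\frac1k\Z$ we have $G^\tau=G$, and hence $|F^\tau-F|\le\delta$.

Let $A$ be the action of the top orbit, and let $I=[A-\Delta,A)$. For $\rho\in I$, this is the only orbit of action greater than $\rho$. Fixing a marking of it identifies $HF^\rho(F)$ with $\Lambda$. Under these identifications, the maps $\kappa:HF^\rho(F)\to HF^{\rho'}(F)$ with $\rho\le\rho'$ in $I$ are the identity.

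Take $\tau\in\frac1k\Z$ and $\rho,\rho'\in I$ with $\rho'\ge\rho+\delta$. The $\Lambda$-linear map
\[
\Lambda=HF^\rho(F)\xrightarrow{\;R_\tau\;}HF^\rho(F^\tau)\xrightarrow{\;\kappa\;}HF^{\rho'}(F)=\Lambda
\]
is multiplication by an element $p_\tau\in\Lambda$. By (F1) and (F2), this element does not change when we lower $\rho$ or raise $\rho'$ within $I$. So it is independent of both levels.

Since $2\delta<\Delta$, the three levels $A-\Delta$, $A-\Delta+\delta$ and $A-\Delta+2\delta$ lie in $I$. We can therefore compose two of these maps, and (F1) and (F2) give
\[
(\kappa R_\tau)(\kappa R_{\tau'})=\kappa R_{\tau+\tau'},
\qquad\text{that is,}\qquad p_\tau p_{\tau'}=p_{\tau+\tau'}
\quad\text{for all }\tau,\tau'\in\tfrac1k\Z .
\]
Consequently $(p_{1/k})^k=p_1=T^m$. Comparing the highest powers of $T$ shows that $k$ divides $m$, a contradiction.
\end{proof}

\section{Proof of the theorems}\label{sec:theorems}

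\subsection{The construction}
In the torus $(\R/4\Z)^2$ with coordinates $(x,y)$, consider the annuli
\[
C_H=\{|y|\le1\},\qquad C_V=\{|x|\le1\}.
\]
They meet in the square $Q=[-1,1]^2$. Attach $g-1$ handles inside the complement of $C_H\cup C_V$, and give the resulting surface an area form equal to $dx\wedge dy$ on $C_H\cup C_V$. By Moser's theorem, $(\Sigma,\sigma)$ is symplectomorphic to this model up to a constant factor in the form. Such a factor only rescales $d_H$, and is absorbed by rescaling $\lambda$. We therefore take $(\Sigma,\sigma)$ to be the model.

Let $a$ and $b$ be the core circles of $C_H$ and $C_V$, based at $(0,0)$ and oriented by increasing $x$ and $y$ respectively. They belong to a standard presentation
\[
\pi_1(\Sigma)=\langle a,b,a_2,b_2,\dots,a_g,b_g\mid[a,b][a_2,b_2]\cdots[a_g,b_g]\rangle .
\]
Since $[a,b][b,a]=1$, the assignment
\[
a\mapsto a,\quad b\mapsto b,\quad a_2\mapsto b,\quad b_2\mapsto a,\quad a_i,b_i\mapsto1\ \ (i>2)
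\]
defines a homomorphism onto the free group on $a,b$. Thus \emph{two words in $a,b$ that are conjugate in $\pi_1(\Sigma)$ are conjugate in the free group}. Let $\xi\in H^1(\Sigma;\Z)$ be this homomorphism followed by the exponent sum in $a$.

Fix a smooth function $h:\R\to[-1,1]$ that vanishes outside $(-1,1)$ and has the following properties: its critical values are $-1,0,1$, and each of the values $\pm1$ is attained at a single, non-degenerate, critical point. A suitable multiple of $s\,e^{-1/(1-s^2)}$, extended by zero, will do.

The functions $h(y)$ on $C_H$ and $h(x)$ on $C_V$ extend by zero to $\Sigma$. On these annuli their time-$t$ maps are, respectively,
\begin{equation}\label{eq:shears}
(x,y)\mapsto(x-th'(y),\,y),\qquad (x,y)\mapsto(x,\,y+th'(x)).
\end{equation}
Let $\Phi_\lambda$ send $H$ and $V$ to their time-$\lambda$ maps. Each has Hofer norm at most $2\lambda$.

For a balanced word~\eqref{eq:word}, let $F_{\lambda,w}$ be the following Hamiltonian generating $\Phi_\lambda(w)$. Divide $[0,1]$ into $2r$ equal intervals. On the $j$-th one use $\lambda N_jh(y)$ if $j$ is odd and $\lambda N_jh(x)$ if $j$ is even, multiplied by a non-negative function of time with integral $1$ and support inside the interval.

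\begin{prop}\label{prop:gap}
Let $w$ be balanced with $2r$ syllables, and let $\alpha$ be the free homotopy class of $(ab)^r$. For all sufficiently large $\lambda$, the Hamiltonian $F_{\lambda,w}$ has a gap $\lambda/2$ in $\alpha$.
\end{prop}

\subsection{Deduction of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\xi(\alpha)=r$, this follows from Proposition~\ref{prop:gap} and Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Apply Theorem~\ref{thm:main} to $w=VH$, for which $r=1$, and let $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
The norm bounds on the generators show that $w\mapsto[(\Phi_n(w))_{n\in\N}]$ is a homomorphism from $\Fr$ to the cone. Let $w$ be balanced with $2r$ syllables. The identity lies in $\Pow_{r+1}$, so Theorem~\ref{thm:main} gives $\|\Phi_n(w)\|_H\ge n/8$ for large $n$. Hence the kernel contains no balanced word.

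Every non-trivial element of $\Fr$ is conjugate to a balanced word, to $V^N$, or to $H^N$, with $N\ne0$. A normal subgroup containing $V^N$ or $H^N$ also contains the balanced word $V^NHV^{-N}H^{-1}$ or $VH^NV^{-1}H^{-N}$, respectively. So the kernel is trivial.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}
We first translate the problem into equations, then prove the proposition, and finally justify the translation. Indices are taken modulo $2r$. On the cube $[-1,1]^{2r}$ define
\[
S(u)=\sum_{j=1}^{2r}N_jh(u_j).
\]

\begin{claim}\label{cl:orbits}
The orbits of $F_{\lambda,w}$ in $\alpha$ are in bijection with the solutions $u\in[-1,1]^{2r}$ of
\begin{equation}\label{eq:system}
(-1)^jN_jh'(u_j)=\varepsilon\,(4+u_{j+1}-u_{j-1}),\qquad j=1,\dots,2r,
\end{equation}
where $\varepsilon=1/\lambda$. The orbit corresponding to $u$ has action $\lambda S(u)+O(1)$, uniformly in $u$ and $\lambda$. It is non-degenerate if the linearization of~\eqref{eq:system} at $u$ is invertible.
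\end{claim}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
For $\varepsilon=0$, the solutions of~\eqref{eq:system} are the critical points of $S$. The function $S$ attains its maximum at a single point $u^*$, determined by $h(u_j^*)=\operatorname{sign}N_j$. This point is interior and non-degenerate. All critical values of $S$ are integers, so $S\le S(u^*)-1$ at every other critical point.

By the implicit function theorem, $u^*$ has an open neighborhood $U$ such that, for small $\varepsilon$, the system has exactly one solution $u(\varepsilon)$ in $U$. Moreover, $u(\varepsilon)\to u^*$ as $\varepsilon\to0$, and the linearization at $u(\varepsilon)$ is invertible.

As $\varepsilon\to0$, solutions outside $U$ can accumulate only at critical points of $S$ other than $u^*$. Since the cube is compact, for small $\varepsilon$ every solution $u\ne u(\varepsilon)$ satisfies $S(u)\le S(u(\varepsilon))-\frac34$. By Claim~\ref{cl:orbits}, the orbit corresponding to $u(\varepsilon)$ is non-degenerate, and its action exceeds all others in $\alpha$ by at least $\frac34\lambda-O(1)$. This is greater than $\lambda/2$ for large $\lambda$.
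\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:orbits}]
An orbit $z\in\alpha$ consists of $2r$ legs, one for each syllable. An odd leg is stationary or moves horizontally in $C_H$. An even leg is stationary or moves vertically in $C_V$.

Delete the stationary legs, and merge cyclically adjacent legs of the same direction. Both directions occur, since otherwise $z$ would represent a power of $a$ or of $b$, and these are not conjugate to $(ab)^r$. We are left with $2s\le2r$ paths, alternately in $C_H$ and $C_V$, with endpoints in $C_H\cap C_V=Q$. Closing up each path inside $Q$ shows that $z$ represents
\[
a^{m_1}b^{m_2}\cdots a^{m_{2s-1}}b^{m_{2s}},
\]
where the integers $m_i$ are the winding numbers of the paths.

This word is conjugate to $(ab)^r$ in the free group, so its cyclic reduction is a cyclic permutation of $(ab)^r$. If $s<r$, or if some $m_i$ vanished, the cyclic reduction would have fewer than $2r$ syllables. Hence $s=r$ and the word is already cyclically reduced, which forces $m_i=1$ for all $i$. Thus each of the original legs begins and ends in $Q$ and has winding number $1$.

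Let $u_j\in[-1,1]$ be the coordinate that stays constant on the $j$-th leg: $y$ for odd $j$, and $x$ for even $j$. Along this leg the other coordinate, lifted to $\R$, runs from $u_{j-1}$ to $u_{j+1}+4$. By~\eqref{eq:shears}, it changes by $(-1)^j\lambda N_jh'(u_j)$. This gives~\eqref{eq:system}. Conversely, these $2r$ segments form a closed polygon $\gamma_u\in\alpha$ for every $u$ in the cube, and $\gamma_u$ is traced by an orbit when~\eqref{eq:system} holds. This proves the bijection.

The integral of the Hamiltonian along the orbit is $\lambda S(u)$. The area term in the action is unchanged by reparametrization, so it equals that of $\gamma_u$. This is a continuous function on the cube and is independent of $\lambda$, hence it is $O(1)$.

Finally, let $v$ be a vector fixed by $d\Phi_\lambda(w)$ at $z(0)=(u_0,u_1)$. Transporting $v$ along the legs gives a $2r$-periodic solution $(v_j)$ of the linearization of~\eqref{eq:system}, with $v=(v_0,v_1)$. If that linearization is invertible, then $v=0$.
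\end{proof}

\begin{remark}
It is noted in~\cite{C} that the two theorems persist for $\Sigma\times M$, where $M$ is a closed symplectic manifold with $\pi_2(M)=0$. This is not part of the statements above, so we only indicate how Lemma~\ref{lem:key} adapts, for connected $M$. Work in the class $\alpha\times\mathrm{pt}$, and add to $F$ a small Morse function on $M$. At levels inside the gap, the K\"unneth formula gives $HF^\rho=\Lambda\otimes H_*(M;\Z_2)$, whose part of lowest degree is $\Lambda$. Passing to another Hamiltonian with the same time-one map shifts actions and degrees by constants. Continuation and rotation preserve the grading, so the elements $p_\tau$ can be defined in that lowest degree and satisfy the same identities.
\end{remark}

\end{document}
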